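\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[breaklinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The double scaled kernel of the semi-classical one matrix model without a global parametrix}
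\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atkin showed that the double scaling limits of the correlation kernel in the semi-classical hermitian matrix model are governed by one family of model Riemann-Hilbert problems. The family covers root singularities, essential singularities and hard edges meeting at an interior point, an edge or the birth of a cut. We give a shorter proof of this theorem and of the solvability of the model problem. The main observation is that the kernel at a point only requires a bound on the matrix of orthogonal polynomials on one fixed circle, and not its asymptotics. Such a bound follows from elementary potential theory. It replaces the global parametrix, the parametrices at all other points and the final small norm problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\C I\subset\mathbb R$ be a finite union of disjoint closed intervals, $V$ a non-constant real polynomial and $\C B\subset\mathbb C$ a finite set. In the \emph{semi-classical hermitian matrix model} the eigenvalues have a density on $\C I^n$ proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i w(x_i)$, where
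\begin{equation}\label{weight}
w=e^{-nV}\nu,\qquad
\nu(x)=\prod_{b\in\C B}|x-b|^{2\alpha_b}\,
\exp\Big[-\sum_{b\in\C B}\sum_{j\ge1}\frac1j\Big(\frac{t_{b,j}}{x-b}\Big)^{j}\Big].
\end{equation}
The sums are finite, $\alpha_b>0$, and the data are symmetric under complex conjugation. They may depend on $n$. If $p_j$ are the monic orthogonal polynomials for $w$ on $\C I$ and $h_j=\int_{\C I}p_j^2w$, the correlation kernel is
\begin{equation}\label{kernel}
K_n(x,x')=\frac{\sqrt{w(x)w(x')}}{h_{n-1}}\,
\frac{p_n(x)p_{n-1}(x')-p_n(x')p_{n-1}(x)}{x-x'} .
\end{equation}
Atkin \cite{Atkin} expressed the double scaling limits of $K_n$ through a \emph{canonical model problem} of Riemann-Hilbert (RH) type. We give a new proof of his theorem, taking only definitions from \cite{Atkin}.

\subsection{Motivations}

Limits of \eqref{kernel} are usually found by steepest descent analysis \cite{DKMVZ} of the RH problem of Fokas, Its and Kitaev \cite{FIK}. This method produced the Painlev\'e kernels at singular interior points \cite{BI,CK}, at singular edges \cite{CV,DDL}, and at singularities of the weight \cite{IKO,ACM}. It also produced the finite ensembles at the birth of a cut \cite{Claeys,BL}. As far as we know, \cite{Atkin} contains the only proof of the general statement.

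That proof approximates the RH problem in the whole plane. It uses Szeg\H o functions, a theta function solution of a multi-cut problem, and a local parametrix at every special point. Each local parametrix is built from the model solution at complex, position dependent parameters. The model problem itself is solved using singular integral operators and Carlson's theorem.

Most of this information cancels from the kernel. Near the point of interest, the matrix of orthogonal polynomials is an analytic matrix $E_n$ times a local solution, and the kernel involves only $E_n(v)^{-1}E_n(u)$. By Cauchy's estimate this product tends to the identity as soon as $E_n$ is not too large on a fixed circle. We prove such a bound directly and never identify $E_n$.

The ingredients have precedents. The closest in spirit is the work of Piorkowski \cite{Piorkowski}. For weights on $[-1,1]$ he uses a priori estimates to dispense with local parametrices, while keeping the global one. Lubinsky \cite{Lubinsky} and Levin and Lubinsky \cite{LL} obtain bulk universality from local information and weak global information, without RH problems. The cancellation of a slowly varying prefactor is a standard last step in steepest descent; see \cite{Molag} for a general formulation. Our upper bound for polynomials adapts Szeg\H o's argument \cite{Szego}, and our test polynomial comes from the familiar discretisation of a logarithmic potential \cite{Totik}. Smooth lenses and $\dbar$ equations are due to McLaughlin and Miller \cite{MM}. The positivity argument in the vanishing lemma is the usual one \cite{Zhou,DKMVZ}.

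\subsection{Statement of results}

We prove three things.
\begin{itemize}
\item[1.] The canonical model problem is solvable for all admissible data (Theorem \ref{thm:exist}).
\item[2.] The normalised matrix of orthogonal polynomials is bounded off the real axis, uniformly in $n$ (Proposition \ref{prop:apriori}).
\item[3.] The double scaled kernel converges to the kernel of the model problem (Theorem \ref{thm:kernel}).
\end{itemize}
Throughout, $\Id$ is the identity matrix, $\sigma_3=\operatorname{diag}(1,-1)$, $e_1=(1,0)^T$ and $\theta(\zeta)=\operatorname{sign}\Im\zeta$. Powers and logarithms are principal unless stated otherwise. The letter $C$ denotes large constants independent of $n$.

\subsubsection{The canonical RH problem for $\Phi$}

Let $I$ be a non-empty finite union of disjoint closed intervals of positive length. Let $B$ be a finite set with exponents $\alpha_b\ge0$ and coefficients $\tau_{b,j}$, symmetric under conjugation, where each point has a non-zero exponent or coefficient. Let $\Gamma_b$ run along $\mathbb R$ from $-\infty$ to $\Re b$ and then vertically to $b$. Put $\hat\alpha=\sum_b\alpha_b$, $\hat\alpha_\Gamma=\sum_b\alpha_b\chi_{\Gamma_b}$ and
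\begin{equation}
\omega(\zeta)=\prod_{b\in B}[\zeta-b]^{\alpha_b}
\exp\Big[-\sum_{b\in B}\sum_{j\geq1}\frac1{2j}\Big(\frac{\tau_{b,j}}{\zeta-b}\Big)^j\Big].
\end{equation}
Here $[\zeta-b]^{\alpha_b}$ is cut along $\Gamma_b$ and is positive for $\zeta-b>0$. Let $\hat\nu$ be the function $\nu$ of \eqref{weight} formed from $B$ and $\tau_{b,j}$. Then
\begin{equation}\label{omega}
\omega_\pm=e^{\pm\pi i\hat\alpha_\Gamma}\sqrt{\hat\nu}\quad\text{on }\mathbb R,
\qquad \omega(\zeta)=\zeta^{\hat\alpha}(1+\bigO(\zeta^{-1}))\quad\text{as }\zeta\to\infty .
\end{equation}

The behaviour at infinity has a type and an integer order $k$. It involves a real polynomial $P$ and, for the exterior type, an integer $\hat c\ge0$:
\begin{equation}\label{table}
\begin{array}{l|c|c|c|c}
\text{type}&\gamma&\deg P&M(\zeta)&\Lambda(\zeta)\\ \hline
\text{interior},\ k\ge0&2k+1&2k+1&Q&-\frac{i}{\gamma}\theta P\\[2pt]
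\text{edge},\ k\ge-1&k+\frac32&k+1&\zeta^{-\sigma_3/4}N&-\frac1\gamma\zeta^{1/2}P\\[2pt]
\text{exterior},\ k\ge1&2k&2k&\Id&(\hat\alpha+\hat c)\log\zeta-\frac1\gamma P
\end{array}
\end{equation}
Here $N=\frac1{\sqrt2}\smat1ii1$, while $Q=\Id$ for $\Im\zeta>0$ and $Q=\smat0{-1}10$ for $\Im\zeta<0$. We write $\Lambda_0$ for the leading term of $\Lambda$, a multiple of $\zeta^\gamma$ in each half plane.

We call the two far ends of the real axis \emph{tails}. The \emph{bands} are both tails for the interior type, the left tail for the edge type, and neither tail for the exterior type. Any other tail contained in $I$ is a \emph{barrier}. The \emph{sector} of a tail consists of the points making an angle $\varphi\le\pi/(8\gamma)$ with it.

\begin{definition}
The data are \emph{admissible} if
\begin{itemize}
\item[(i)] each band lies in $I$, and $\Re\Lambda_0>0$ just above and below it;
\item[(ii)] $\Lambda_0<0$ on each barrier;
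\item[(iii)] $\hat\nu$ is bounded on bounded subsets of $I$.
\end{itemize}
\end{definition}
The sign condition in (i) says that the leading coefficient of $P$ is positive for the interior type and has sign $(-1)^k$ for the edge type.

\subsubsection*{RH problem for $\Phi$}
\begin{itemize}
\item[(a)] $\Phi$ is a $2\times2$ matrix, analytic off $I\cup\bigcup_b\Gamma_b$.
\item[(b)] On these contours $\Phi_+=\Phi_-\mat{e^{2\pi i\hat\alpha_\Gamma}}{\chi_I}{0}{e^{-2\pi i\hat\alpha_\Gamma}}$.
\item[(c)] As $\zeta\to\infty$, $\Phi=(\Id+\bigO(\zeta^{-1}))Me^{\Lambda\sigma_3}\hat K^{-1}$. Here
$\hat K^{-1}=\smat{1}{0}{\theta e^{2\pi i\theta\hat\alpha_\Gamma(\Re\zeta)}}{1}$ in the sectors of the bands, and $\hat K=\Id$ elsewhere.
\item[(d)] $\Phi\omega^{-\sigma_3}$ is locally bounded, apart from at most logarithmic growth at endpoints of $I$ that are not in $B$.
\end{itemize}
The sectors in \cite{Atkin} are wider. This gives an equivalent form of (c), because $e^{-2\Lambda}$ is exponentially small on the extra part.

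\subsubsection{Definitions for the double scaling limit}

Let $\mu$ be the equilibrium measure of $V$ on $\C I$, and let $\C S$ be its support. Put
\[
g(z)=\int\log(z-x)\,d\mu(x),\qquad U=\Re g,\qquad y=V'-2g'.
\]
We use the standard description of $\mu$ \cite{DKM,DKMVZ}, on which the definitions in \cite{Atkin} also rest. There is a constant $\ell$ with
\begin{equation}\label{EL}
2U-V\le\ell\quad\text{on }\C I,\qquad 2U-V=\ell\quad\text{on }\C S .
\end{equation}
The function $y^2$ is real and rational, with at most simple poles, located at endpoints of $\C I$. The set $\C S$ is a finite union of intervals whose endpoints are zeros or poles of $y^2$, and $d\mu=y_+\,dx/(2\pi i)$ on $\C S$. Let $\C J\supset\C S$ be the subset of $\C I$ on which equality holds in \eqref{EL}.

The finite endpoints of $\C I$, the points of $\C B$, and the zeros and poles of $y^2$ will be called \emph{marked points}. A limit of marked points as $n\to\infty$ is \emph{special} if it is also a limit of points of $\C J$.

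\begin{assumptions}\label{ass}
\leavevmode
\begin{itemize}
\item[(A1)] The degree of $V$, the exponents $\alpha_b$, and the numbers of intervals, marked points and pole terms are fixed. The coefficients of $V$ converge, the leading one to a non-zero limit, and $V\to+\infty$ along any unbounded part of $\C I$. The marked points converge. The limits of the endpoints of $\C I$ and of the points of $\C B$ are special.
\item[(A2)] A special point $a$ is of interior, edge or exterior type according as $\C S$ fills, in the limit, both sides, one side or neither side of $a$. Near $a$ the limit of $y^2$ is asymptotic to a non-zero multiple of $(z-a)^{2\gamma_a-2}$, with $\gamma_a$ as in \eqref{table}. Put $\Delta_a=1/\gamma_a$. Marked points tending to $a$ lie within $\bigO(n^{-\Delta_a})$ of $a$, and $t_{b,j}=\bigO(n^{-\Delta_a})$ if $b\to a$.
\item[(A3)] The exponential factor of $\nu$ is bounded on $\C I$, uniformly in $n$.
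\end{itemize}
\end{assumptions}

Fix a special point $x_*$, drop the subscript from $\gamma$ and $\Delta$, and write
\[
z=x_*+n^{-\Delta}\zeta .
\]
If $x_*$ is an edge we take it to be a right edge; a left edge is reduced to this by $x\mapsto-x$.

\begin{definition}\label{def:model}
In the \emph{double scaling limit at} $x_*$ we require the following limits to exist.
\begin{itemize}
\item The rescaled set $I_n=n^\Delta(\C I-x_*)$ tends to a set $I$ of positive length. Intervals may merge, and those that shrink to points are discarded.
\item For the points $b\to x_*$, the quantities $n^\Delta(b-x_*)$ and $n^\Delta t_{b,j}$ converge. The limits give $B$ and $\tau_{b,j}$. When points merge, their exponents and their pole terms are added.
\item $\hat y(\zeta)=\lim n^{1-\Delta}y(z)$ exists for large $\zeta$ in the upper half plane.
\end{itemize}
The \emph{model problem at} $x_*$ has these data and the type and order of $x_*$. Its polynomial $P$ is read off from the expansion at infinity
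\begin{equation}\label{defP}
-\frac12\int^\zeta\hat y=\bigO(1)+
\begin{cases}
-\frac i\gamma P(\zeta)&\text{(interior)},\\
-\frac1\gamma\zeta^{1/2}P(\zeta)&\text{(edge)},\\
c\log\zeta-\frac1\gamma P(\zeta)&\text{(exterior)}.
\end{cases}
\end{equation}
In the exterior case we require $c-\hat\alpha\notin\{\frac12,\frac32,\dots\}$, and $\hat c$ is the non-negative integer nearest to $c-\hat\alpha$.
\end{definition}

The expansion \eqref{defP} is justified in Section \ref{sec:local}. In the first and third cases it leaves $P(0)$ free. Any real value may be used, since a change multiplies $\Phi$ on the left by a constant matrix of determinant one, which does not affect the kernel below.

\subsubsection{Main theorems}

\begin{theorem}\label{thm:exist}
For all admissible data the RH problem for $\Phi$ has a unique solution.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Under Assumptions \ref{ass} and in the double scaling limit at $x_*$, the model problem at $x_*$ is admissible. Let $(\phi_1,\phi_2)^T=\Phi_+e_1$ and
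\[
\mathbb K^\Phi(u,v)=-e^{-\pi i(\hat\alpha_\Gamma(u)+\hat\alpha_\Gamma(v))}\,
\frac{\phi_1(u)\phi_2(v)-\phi_1(v)\phi_2(u)}{2\pi i(u-v)} .
\]
Then, locally uniformly for $u,v\in I\setminus B$,
\begin{equation}\label{main}
\lim_{n\to\infty}n^{-\Delta}K_n(x_*+n^{-\Delta}u,\,x_*+n^{-\Delta}v)=\mathbb K^\Phi(u,v).
\end{equation}
If $u$ or $v$ lies in $B$, then \eqref{main} holds with both sides zero, provided the arguments of $K_n$ lie in $\C I$.
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{Atkin}, with edges of odd order also allowed. We have made four points of his formulation precise.
\begin{itemize}
\item[(i)] The pole terms in \eqref{weight} are normalised as in his model problem. His formula for the potential gives them a further factor $-n$, which is incompatible with the scaling $n^\Delta t_{b,j}\to\tau_{b,j}$.
\item[(ii)] (A3) is the uniform version of his sign condition at the poles. It follows from integrability of $w$ if the top pole coefficients have non-zero scaled limits and no rescaled pole collides with another pole or with a distinct endpoint. Convergence of coefficients alone gives no control of the weight: the maximum of $\exp(\epsilon x^{-2}-\epsilon^4x^{-4})$ is $e^{1/(4\epsilon^2)}$.
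\item[(iii)] $I$ is the actual limit of $I_n$. Thus $I=\mathbb R$ in the Airy case, as in his examples.
\item[(iv)] At an exterior point his statement has no restriction on $c$, but his matching argument needs $|c-\hat\alpha-\hat c|<\frac12$. We cover this range and also $c-\hat\alpha\le-\frac12$. The excluded half-integers are the transition values, at which the interpolating kernels of \cite{Claeys,BL} arise. That regime is also set aside in the introduction of \cite{Atkin}.
\end{itemize}
\end{remark}

\section{Properties of the canonical model problem $\Phi$}\label{sec:model}

We work with $X=\Phi\omega^{-\sigma_3}$, which has no jumps off $I$.

\begin{definition}
Let $\mathsf w$ be a locally bounded weight on $\mathbb R$. A matrix or row vector \emph{carries} $\mathsf w$ in an open set if, near each point of the set, it has the form $AD$ with $A$ analytic and
\begin{equation}\label{D}
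D(\zeta)=\mat{1}{\frac1{2\pi i}\int_{-r}^r\frac{\mathsf w(x)\,dx}{x-\zeta}}{0}{1}
\end{equation}
for one, and hence every, sufficiently large $r$.
\end{definition}

Where $\mathsf w$ is real analytic, this is just the jump relation $X_+=X_-\smat1{\mathsf w}01$. The first column of such a matrix is analytic. If $X$ and $\tilde X$ carry the same weight and $\det X=1$, then $\tilde XX^{-1}$ is analytic.

If $X$ carries $\hat\nu\chi_I$ in $\mathbb C$, then $X\omega^{\sigma_3}$ satisfies (a) and (b), by \eqref{omega}. It also satisfies (d), because admissibility makes $\hat\nu\chi_I$ H\"older continuous near each real point of $B$.

\subsection{Opening the lens}

Take $R$ so large that $B$ and the finite endpoints of $I$ lie in $|\zeta|<R/2$. We allow exponents slightly more general than $\Lambda$, so that the same construction will apply at finite $n$.

\begin{definition}
A \emph{phase} on $R\le|\zeta|<\rho\le\infty$ is a function $\lambda$ with $\lambda(\bar\zeta)=\overline{\lambda(\zeta)}$ and
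\begin{equation}\label{phase}
|\lambda'/\Lambda_0'-1|\le\tfrac12 ,
\end{equation}
such that $\lambda-\Lambda$ equals $\theta f$, $\zeta^{-1/2}f$ or $f$ for the interior, edge or exterior type respectively. Here $f$ is analytic in the annulus, and is bounded if $\rho=\infty$.
\end{definition}

For large $R$ the function $\Lambda$ is itself a phase. On a band we have $\lambda_++\lambda_-=0$, so $\Re\lambda_\pm=0$. We integrate \eqref{phase} along circular arcs starting from a band, and along rays near a barrier. In a sector the argument of $\Lambda_0'$ varies from its value on the tail by at most $\pi/8$, and $|\arg(\lambda'/\Lambda_0')|\le\pi/6$. Admissibility therefore gives
\begin{equation}\label{signs}
\Re\lambda\ge C^{-1}\varphi|\zeta|^\gamma\ \text{ in band sectors},\qquad
\Re\lambda\le C-C^{-1}|\zeta|^\gamma\ \text{ in barrier sectors}.
\end{equation}
The constant depends on $\lambda$ only through $\max_{|\zeta|=R}|\lambda|$.

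Continue $\hat\nu$ analytically from each tail into its sector, where it equals $\omega^2e^{-2\pi i\theta\hat\alpha_\Gamma(\Re\zeta)}$. Let $\eta(\varphi)$ be a smooth cutoff, equal to $1$ for $\varphi\le\pi/(16\gamma)$ and to $0$ for $\varphi\ge\pi/(8\gamma)$. Put
\[
L=\mat10{\theta\eta/\hat\nu}1\ \text{in band sectors},\qquad
L=\mat1{\theta\eta\hat\nu/2}01\ \text{in barrier sectors},
\]
and $L=\Id$ elsewhere. For $|\zeta|\ge R$ define $\Theta$ and $\tilde L$ by
\begin{equation}\label{Theta}
\Theta=M\,(e^{\lambda}/\omega)^{\sigma_3}L=M\tilde L\,(e^{\lambda}/\omega)^{\sigma_3}.
\end{equation}
The off-diagonal entry of $\tilde L$ has modulus $\eta|e^{-2\lambda}|$ or $\frac12\eta|e^{2\lambda}|$. So $\tilde L$ is bounded, by \eqref{signs}.

The matrix $M(e^\lambda/\omega)^{\sigma_3}$ has the jump $\smat0{\hat\nu}{-1/\hat\nu}0$ on the bands and no jump on the other tails. Since
\[
\mat10{1/\hat\nu}1\mat0{\hat\nu}{-1/\hat\nu}0\mat10{1/\hat\nu}1=\mat1{\hat\nu}01,
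\]
the jump of $\Theta$ on both tails is $\smat1{\hat\nu\chi_I}01$.

We now extend $\Theta$ inwards. Let $D$ be \eqref{D} with $\mathsf w=\hat\nu\chi_I$ and $r=4R$. Then $H=\Theta D^{-1}$ is a smooth map from $R<|\zeta|<4R$ to $SL_2(\mathbb C)$. This group is simply connected, so $H$ can be modified in $|\zeta|<2R$ to a smooth map from the whole disc $|\zeta|<4R$ to $SL_2(\mathbb C)$. We set $\Theta=HD$ in that disc.

The matrix $W=-(\dbar\Theta)\Theta^{-1}$ has trace zero. It equals $-(\dbar H)H^{-1}$ in the disc and $-M(\dbar\tilde L)M^{-1}$ outside it. By \eqref{signs},
\begin{equation}\label{W}
\|W(\zeta)\|\le Ce^{-|\zeta|^\gamma/C}.
\end{equation}
If $Z$ is continuous and $\dbar Z=ZW$ in the sense of distributions, then $Z\Theta$ carries $\hat\nu\chi_I$, by Weyl's lemma.

\subsection{Solvability of the RH problem for $\Phi$: Proof of Theorem \ref{thm:exist}}

Let $\lambda$ be a phase with $\rho=\infty$. On bounded continuous row vectors define
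\[
(T\mathbf m)(\zeta)=\frac1\pi\iint_{\mathbb C}\frac{\mathbf m(s)W(s)}{\zeta-s}\,dA(s),
\qquad\text{so that}\quad\dbar(T\mathbf m)=\mathbf mW .
\]
By \eqref{W}, $T\mathbf m=\mathrm{const}\cdot\zeta^{-1}+\bigO(\zeta^{-2})$. Moreover $T$ maps the unit ball to an equicontinuous family that decays uniformly at infinity. Hence $T$ is compact. By Liouville's theorem, $\ker(1-T)$ is the space of continuous solutions of $\dbar\mathbf m=\mathbf mW$ that vanish at infinity.

\begin{lemma}[Vanishing lemma]\label{lem:vanish}
The kernel of $1-T$ is trivial.
\end{lemma}

\begin{proof}
Let $\mathbf m=(m_1,m_2)$ lie in the kernel and put $(F,G)=\mathbf m\Theta$. This row carries $\hat\nu\chi_I$, so $F$ is entire, and Cauchy's formula gives
\[
\int_{I\cap[-r,r]}|F|^2\hat\nu\,dx=-\oint_{|\zeta|=r}\overline{F(\bar\zeta)}\,G(\zeta)\,d\zeta .
\]
Since $\|M\|\le C|\zeta|^{1/4}$, formula \eqref{Theta} shows that
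\[
|F|\le C|\zeta|^{-3/4}|e^\lambda/\omega|,\qquad |G|\le C|\zeta|^{-3/4}|e^\lambda/\omega|^{-1}.
\]
The function $|e^\lambda/\omega|$ takes the same value at $\zeta$ and $\bar\zeta$. The contour integral is therefore $\bigO(r^{-1/2})$, and $F\equiv0$.

For the exterior type, $Ge^{-P/\gamma}$ is now entire and tends to zero. So $G\equiv0$ and $\mathbf m=0$.

For the other types, $L=\Id$ far out on the imaginary axis, and so $\mathbf mMe_1=0$ there. For the interior type this says that $m_1=0$ on the upper half axis and $m_2=0$ on the lower one. For the edge type it says that $m_1=-i\zeta^{1/2}m_2$. In both cases the coefficient of $\zeta^{-1}$ in $\mathbf m$ must vanish. Thus $\zeta\mathbf m$ also lies in the kernel.

The kernel is finite dimensional, since $T$ is compact. If it were non-zero, multiplication by $\zeta$ would have an eigenvector in it. But $(\zeta-\zeta_0)\mathbf m=0$ forces $\mathbf m=0$.
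\end{proof}

By the Fredholm alternative we may solve $Z=\Id+TZ$ row by row. Then $Z=\Id+\bigO(\zeta^{-1})$. Since $W$ has trace zero, $\det Z$ is entire and hence equal to $1$. The matrix $X=Z\Theta$ carries $\hat\nu\chi_I$, and for large $\zeta$
\[
X\omega^{\sigma_3}=ZMe^{\lambda\sigma_3}\,(\omega^{-\sigma_3}L\omega^{\sigma_3}).
\]
The last factor equals $\hat K^{-1}$ except in barrier sectors and in the parts of band sectors where $\eta\ne1$. There, by \eqref{signs}, the discrepancy becomes exponentially small when it is moved to the left of $Me^{\lambda\sigma_3}$.

Next, $Me^{(\lambda-\Lambda)\sigma_3}M^{-1}$ equals $e^{f\sigma_3}$ for the interior and exterior types, and $\smat10{if(\infty)}1+\bigO(\zeta^{-1})$ for the edge type. It follows that
\begin{equation}\label{XPhi}
X\omega^{\sigma_3}=C_0\Phi,
\end{equation}
where $C_0$ is constant, $\det C_0=1$, and $\Phi$ satisfies (a)--(d). The choice $\lambda=\Lambda$ proves existence.

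If $\tilde\Phi$ is a second solution, then $\tilde\Phi\Phi^{-1}$ has no jumps, has only removable singularities, and tends to $\Id$. So $\tilde\Phi=\Phi$. \qed

\subsection{Stability}

\begin{lemma}\label{lem:stable}
Let the data $I_n$, $B_n$, $\tau_{n,b,j}$ converge to admissible data as in Definition \ref{def:model}, with associated functions $\omega_n$ and $\hat\nu_n$. Let $\rho_n\to\infty$. Suppose that
\begin{itemize}
\item $B_n$ lies in $|\zeta|<R/2$, and $I_n$ agrees with $I$ in $R/2\le|\zeta|<\rho_n$;
\item $\hat\nu_n\chi_{I_n}$ is uniformly bounded on bounded sets;
\item $\lambda_n$ are phases on $R\le|\zeta|<\rho_n$ converging locally uniformly to a phase $\lambda$ on $|\zeta|\geq R$.
\end{itemize}
Then for large $n$ there is a matrix $X_n$ of determinant one that carries $\hat\nu_n\chi_{I_n}$ in $|\zeta|<\rho_n$ and has the following properties.
\begin{itemize}
\item[(i)] $X_ne_1\to Xe_1$ locally uniformly in $\mathbb C$, with $X$ as in \eqref{XPhi}.
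\item[(ii)] For $3R\le|\zeta|<\rho_n$ we have $X_n=Z_nM\tilde L_n(e^{\lambda_n}/\omega_n)^{\sigma_3}$, where $Z_n$ and $\tilde L_n$ are uniformly bounded and have determinant one.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\Theta_n$ by \eqref{Theta}, and $D_n$ by \eqref{D} with $r=4R$, using the $n$-th data. The weights converge boundedly almost everywhere on $[-4R,4R]$. Near $2R\le|x|\le3R$ they are analytic and converge uniformly in a complex neighbourhood. Hence $H_n=\Theta_nD_n^{-1}$ tends to $H$ in $C^1$ on $2R\le|\zeta|\le3R$.

Let $\eta_0$ be a smooth cutoff that vanishes for $|\zeta|\le2R$ and equals $1$ near $|\zeta|=3R$. In $|\zeta|\le3R$ redefine
\[
\Theta_n=\exp\big(\eta_0\log(H_nH^{-1})\big)HD_n .
\]
Put $W_n=-(\dbar\Theta_n)\Theta_n^{-1}$ for $|\zeta|<\rho_n$, and $W_n=0$ otherwise. Then $W_n\to W$ locally uniformly, and \eqref{W} holds uniformly in $n$. So the corresponding operators $T_n$ tend to $T$ in norm.

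For large $n$ the equation $Z_n=\Id+T_nZ_n$ is therefore solvable, and $Z_n\to Z$ uniformly. As before $\det Z_n=1$. Take $X_n=Z_n\Theta_n$. Property (i) holds because $D_ne_1=e_1$, and (ii) is \eqref{Theta}.
\end{proof}

\section{An a priori bound on the RH problem for orthogonal polynomials}

The Fokas-Its-Kitaev matrix \cite{FIK} is
\[
Y(z)=\mat{p_n(z)}{q_n(z)}{-\frac{2\pi i}{h_{n-1}}p_{n-1}(z)}{-\frac{2\pi i}{h_{n-1}}q_{n-1}(z)},
\qquad q_j(z)=\frac1{2\pi i}\int_{\C I}\frac{p_j(x)w(x)}{x-z}\,dx .
\]
It has determinant one and carries $w\chi_{\C I}$. In this section $n$ is large, and $z$ ranges over a fixed bounded set with $0<|\Im z|\le1$ unless stated otherwise.

\begin{proposition}\label{prop:apriori}
Under Assumptions \ref{ass},
\[
\big\|e^{-n\ell\sigma_3/2}\,Y(z)\,e^{-n(U(z)-\ell/2)\sigma_3}\big\|\le C|\Im z|^{-C}.
\]
\end{proposition}

\subsection{Behaviour of $\mu$ near special points}

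Let $a$ be special. In the rational function $y^2$, separate the zeros and poles tending to $a$ from the others. Then (A1) and (A2) give
\begin{equation}\label{ylocal}
y(z)^2=k_a(z-a)^{2\gamma_a-2}(1+\epsilon_n(z)),\qquad Rn^{-\Delta_a}\le|z-a|\le2\delta ,
\end{equation}
with a constant $k_a\ne0$. The error $\epsilon_n$ is as small as we please if $R$ is large, $\delta$ is small and $n$ is large. We also take $R$ so large that the marked points tending to $a$ lie in $|z-a|<\frac12Rn^{-\Delta_a}$.

The $\mu$-mass of the disc $|z-a|<Rn^{-\Delta_a}$ is $\frac1{4\pi}|\oint y\,dz|$, taken over its boundary. By \eqref{ylocal} this is $\bigO(1/n)$.

Let $\C S'$ be $\C S$ with all these discs removed. Its components join discs about distinct special points. Hence $\C S'$ consists of boundedly many intervals, each of length at least $C^{-1}$, and
\begin{equation}\label{Sprime}
n\mu(\C S\setminus\C S')\le C,\qquad
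\nu(x)\ge C^{-1}\operatorname{dist}(x,\partial\C S')^{C}\quad\text{for }x\in\C S' .
\end{equation}
The second inequality holds because $t_{b,j}/(x-b)$ is bounded on $\C S'$.

Finally, $\C S$ is uniformly bounded, so $U\le C$ on bounded sets. Averaging \eqref{EL} over a component of $\C S'$ gives $\ell\ge-C$.

\subsection{An upper bound for polynomials}

\begin{lemma}\label{lem:upper}
Let $p$ be a polynomial of degree at most $n$, and put $\|p\|_{\C S}^2=\int_{\C S}|p|^2w$. Then
\[
|p(z)|\le C|\Im z|^{-C}\,\|p\|_{\C S}\,e^{n(U(z)-\ell/2)} .
\]
The coefficient of $z^n$ in $p$ has modulus at most $C\|p\|_{\C S}\,e^{-n\ell/2}$.
\end{lemma}

\begin{proof}
Let $\C G(z,t)$ and $\mathfrak m_z$ be the Green function and the harmonic measure of $\overline{\mathbb C}\setminus\C S'$. The function
\[
\log|p(z)|-nU(z)-n\int_{\C S\setminus\C S'}\C G(z,t)\,d\mu(t)
\]
is subharmonic in this domain, including at infinity. By \eqref{EL}, its boundary values are at most $\log f-n\ell/2$, where $f=|p|e^{-nV/2}$. Hence
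\begin{equation}\label{subh}
\log|p(z)|-n(U(z)-\ell/2)\le n\int_{\C S\setminus\C S'}\C G(z,t)\,d\mu(t)+\int_{\C S'}\log f\,d\mathfrak m_z .
\end{equation}

Green functions and harmonic measures increase with the domain. We may therefore compare with the complement of any single component of $\C S'$, where both are explicit through the Joukowski map. With $d(x)=\operatorname{dist}(x,\partial\C S')$, this gives
\[
\C G(z,t)\le\log\frac C{|\Im z|},\qquad
\frac{d\mathfrak m_z}{dx}\le\frac{C}{|\Im z|}\,d(x)^{-1/2}.
\]
By \eqref{Sprime}, the first term on the right of \eqref{subh} is at most $C\log(C/|\Im z|)$.

For the second term, fix a small $q>0$. The inequalities of Jensen and H\"older give
\[
\exp\Big(q\int\log f\,d\mathfrak m_z\Big)\le\int f^q\,d\mathfrak m_z
\le\frac{C\|p\|_{\C S}^q}{|\Im z|}
\Big(\int_{\C S'}\big(\nu^{-q/2}d^{-1/2}\big)^{\frac2{2-q}}dx\Big)^{1-\frac q2}.
\]
If $q$ is small enough, the last integral is bounded, by \eqref{Sprime}. This proves the first claim.

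At $z=\infty$ the same estimates hold with $|\Im z|$ replaced by $1$, which proves the second claim.
\end{proof}

\subsection{A test polynomial}

\begin{lemma}\label{lem:test}
There is a monic polynomial $\Pi$ of degree $n-1$ such that
\[
\int_{\C I}(1+x^2)|\Pi|^2w\,dx\le Ce^{n\ell},\qquad
|\Pi(z)|\ge C^{-1}|\Im z|^{C}e^{nU(z)} .
\]
\end{lemma}

\begin{proof}
Let $\C Z$ be the set of real parts of the zeros and poles of $y^2$. Its size $m_0$ is bounded. Put $m=n-1-m_0$ and $\C F(t)=m\mu((-\infty,t])$. For $1\le j\le m$ let $x_j$ be the first point at which $\C F=j-\frac12$. We take
\[
\Pi_0(z)=\prod_{j=1}^m(z-x_j),\qquad \Pi(z)=\Pi_0(z)\prod_{e\in\C Z}(z-e).
\]
Let $\psi(s)=\lfloor s+\frac12\rfloor-s$ be the sawtooth function. The number of $x_j\le t$ is $\C F(t)+\psi(\C F(t))$, so integration by parts gives
\begin{equation}\label{saw}
\log|\Pi_0(z)|-mU(z)=\int\psi(\C F(t))\,\Re\frac1{z-t}\,dt .
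\end{equation}
We have $|\psi|\le\frac12$, and $\psi\circ\C F$ vanishes outside a fixed bounded interval. The right side is therefore at least $-\log(C/|\Im z|)$. Since $U\le C$, the lower bound for $\Pi$ follows.

Now let $x$ be real and not a zero of $\Pi$, and put $d=\min(1,\operatorname{dist}(x,\C Z))$. We claim that
\begin{equation}\label{real}
|\Pi_0(x)|\le Cd^{-1}e^{mU(x)} .
\end{equation}
At $z=x$, formula \eqref{saw} holds as a principal value. The range $|t-x|>d/2$ contributes at most $C+\log(1/d)$. It remains to bound the contribution of $|t-x|\le d/2$ from above.

If $x\notin\C S$, then $\C F$ is constant on that range, and the contribution is zero.

If $x\in\C S$, then $\C F'=m|y|/2\pi$ on that range. As $y^2$ is rational of bounded degree, $|\C F''/\C F'|\le C/d$. Hence the values of $\C F'$ there are comparable, and
\[
\frac1{x-t}=\frac{\C F'(t)}{\C F(x)-\C F(t)}+\bigO(d^{-1}).
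\]
Substitute $s=\C F(t)$ and write $s_0=\C F(x)$. The new limits of integration lie at comparable distances from $s_0$. So, for some $r_0>0$, the contribution equals
\[
\int_0^{r_0}\frac{\psi(s_0-r)-\psi(s_0+r)}{r}\,dr+\bigO(1).
\]
The numerator is at most $2r$, because $\psi(s)+s$ is non-decreasing. This bounds the part with $r\le1$. The numerator is also bounded and periodic in $r$ with mean zero, so an integration by parts bounds the part with $r\ge1$. This proves \eqref{real}.

The factor $\prod_{e}|x-e|\le Cd\,(1+|x|)^{m_0}$ cancels the $d^{-1}$ in \eqref{real}. By \eqref{EL} and (A3), we have on $\C I$
\[
(1+x^2)|\Pi|^2w\le Ce^{m\ell}(1+|x|)^{C}e^{-(m_0+1)V}.
\]
Integrate this and use $\ell\ge-C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}

Since $p_n$ has the least norm among monic polynomials of degree $n$, comparison with $x\Pi$ gives $h_n\le Ce^{n\ell}$. The second claim of Lemma \ref{lem:upper}, applied to $xp_{n-1}$, gives $h_{n-1}\ge C^{-1}e^{n\ell}$.

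Thus each entry $p$ of the first column of $e^{-n\ell\sigma_3/2}Y$ satisfies $\int_{\C I}|p|^2w\le C$. Lemma \ref{lem:upper} gives the required bound on this column.

Each such $p$ is orthogonal to the polynomials of degree at most $n-2$. So the entry next to it is
\[
\frac1{2\pi i}\int_{\C I}\frac{p(x)w(x)}{x-z}\,dx
=\frac1{2\pi i\,\Pi(z)}\int_{\C I}\frac{p(x)\Pi(x)w(x)}{x-z}\,dx .
\]
By the Cauchy-Schwarz inequality and Lemma \ref{lem:test}, its modulus is at most $C|\Im z|^{-C}e^{-n(U(z)-\ell/2)}$. \qed

\section{Construction of the local parametrix}\label{sec:local}

We now verify the hypotheses of Lemma \ref{lem:stable} at $x_*$. Take $\delta<\frac12$ so small that $|z-x_*|\le2\delta$ contains no other limit of marked points, and put $\rho_n=2\delta n^\Delta$. Form $\omega_n$ and $\hat\nu_n$ from the rescaled data of the points $b\to x_*$. By (A3), $\hat\nu_n\chi_{I_n}$ is uniformly bounded on bounded sets. In particular the limit satisfies condition (iii) of admissibility.

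Let $\xi=g-\frac12(V+\ell)$. Then $\xi'=-y/2$ and $\xi(\bar z)=\overline{\xi(z)}$. On the real axis we have $\Re\xi\le0$ on $\C I$, $\xi_++\xi_-=0$ on $\C S$, and $\Im\xi_+(x)=\pi\mu((x,\infty))$.

On $R\le|\zeta|<\rho_n$ define
\begin{equation}\label{lambdan}
\lambda_n(\zeta)=n\xi(z)-i\theta(\zeta)\,n\Im\xi_+(x_*+Rn^{-\Delta})-\beta_n\log\zeta-\kappa_n .
\end{equation}
At interior and edge points we take $\beta_n=\kappa_n=0$.

At an exterior point let $c_n=n\mu([x_*-\delta,x_*+\delta])$. This is $\frac1{2\pi i}$ times the integral of $n\xi'$ around $|\zeta|=R$, so it converges. Its limit $c$ is the coefficient of $1/\zeta$ in $-\hat y/2$, as in \eqref{defP}. We take $\beta_n=c_n-\hat\alpha-\hat c$, and we choose the real number $\kappa_n$ so that $\lambda_n(R)=0$.

\begin{lemma}\label{lem:phase}
For large $R$ and small $\delta$, the functions $\lambda_n$ are phases for large $n$ and converge locally uniformly to a phase. The numbers $\kappa_n$ are bounded, and the model problem at $x_*$ is admissible.
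\end{lemma}

\begin{proof}
By the jumps of $\xi$, the function $\theta\lambda_n$, $\zeta^{1/2}\lambda_n$ or $\lambda_n-(\hat\alpha+\hat c)\log\zeta$, according to the type, is analytic in the annulus. By \eqref{ylocal} and Vitali's theorem, the derivatives
\[
\lambda_n'=-\tfrac12n^{1-\Delta}y(z)-\beta_n/\zeta
\]
converge locally uniformly. The constant of integration is fixed by $\lambda_{n,+}(R)=0$ at interior and exterior points, and by $\lambda_{n,+}(-R)+\lambda_{n,-}(-R)=0$ at an edge. So $\lambda_n$ converges too.

The limit $\lambda$ is $\bigO(|\zeta|^\gamma)$, so the corresponding single-valued function is meromorphic at infinity. Its Laurent series gives \eqref{defP} with $P$ real, and shows that $\lambda-\Lambda$ has the required form. Condition \eqref{phase} for $\lambda_n$ and $\lambda$ follows from \eqref{ylocal}, since $\beta_n/\zeta$ is negligible for large $R$.

Now let $x_*$ be exterior. Let $\hat\mu_n$ be the image in the $\zeta$-plane of the part of $n\mu$ near $x_*$. It has mass $c_n$ and is supported in $[-R/2,R/2]$. Write
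\begin{equation}\label{Xi}
n\Re\xi(z)=\int\log|\zeta-t|\,d\hat\mu_n(t)+\Re\Xi_n(\zeta),
\end{equation}
with $\Xi_n$ analytic in $|\zeta|<\rho_n$. By \eqref{lambdan}, $\Re\Xi_n=\kappa_n+\bigO(1)$ on every fixed circle $|\zeta|=r\ge R$, and hence inside it.

The set $\C J$ has points near $x_*$. Each of them lies in $\C S$, or is an endpoint of $\C I$, or is a zero of $y$; so it lies in $|\zeta|\le R$. At such a point the left side of \eqref{Xi} vanishes, which gives $\kappa_n\ge-C$. In the other direction, average $\Re\xi\le0$ over $I_n\cap[-R,R]$, a set whose length is bounded below. This gives $\kappa_n\le C$.

It remains to check conditions (i) and (ii) of admissibility. Each band lies in the limit of the rescaled support, and so in $I$. The normal derivative of $\Re\xi$ on either side of $\C S$ is $\pi\,d\mu/dx\ge0$, which gives the sign in (i). If $\Lambda_0$ were positive on a barrier, then \eqref{lambdan} would make $\Re\xi$ positive at some point of $\C I$ for large $n$. This contradicts \eqref{EL}, and proves (ii).
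\end{proof}

Lemma \ref{lem:stable} now provides the local parametrix $X_n$. It has no matching condition to satisfy.

\section{Asymptotics for $K_n$: Proof of Theorem \ref{thm:kernel}}

Write $\nu(x)=s_n(x)^2\hat\nu_n(\zeta)$ with $s_n>0$ near $x_*$. Apart from the constant $n^{-\hat\alpha\Delta}$, the function $s_n$ involves only points of $\C B$ that stay away from $x_*$. It is therefore analytic in $|z-x_*|<2\delta$, with modulus comparable to $n^{-\hat\alpha\Delta}$. Put
\[
\Psi_n(\zeta)=e^{-n\ell\sigma_3/2}\,Y(z)\,\big(s_n(z)e^{-nV(z)/2}\big)^{\sigma_3}.
\]
Multiplication by an analytic function commutes with the Cauchy transform up to an analytic term. Hence $\Psi_n$ carries $\hat\nu_n\chi_{I_n}$ in $|\zeta|<\rho_n$, and $\det\Psi_n=1$.

For a matrix $A$ with analytic first column write
\[
[A](u,v)=\frac{\det\big(A(v)e_1,\,A(u)e_1\big)}{2\pi i(u-v)} .
\]
By \eqref{kernel}, \eqref{omega} and \eqref{XPhi},
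\begin{align*}
n^{-\Delta}K_n(x_*+n^{-\Delta}u,x_*+n^{-\Delta}v)&=\sqrt{\hat\nu_n(u)\hat\nu_n(v)}\;[\Psi_n](u,v),\\
\mathbb K^\Phi(u,v)&=\sqrt{\hat\nu(u)\hat\nu(v)}\;[X](u,v).
\end{align*}
We have $\hat\nu_n\to\hat\nu$ locally uniformly off $B$. If $u\in B\cap I_n$, then $\hat\nu_n(u)\to0$, by (A3) and $\alpha_b>0$. So it suffices to prove that $[\Psi_n]\to[X]$ locally uniformly in $\mathbb C^2$.

On the circle $|z-x_*|=\delta$, Proposition \ref{prop:apriori} reads
\begin{equation}\label{Psibound}
\Psi_n=\bigO(|\Im z|^{-C})\,\big(n^{-\hat\alpha\Delta}e^{n\Re\xi}\big)^{\sigma_3}.
\end{equation}
The negative power of $|\Im z|$ is harmless. Indeed $|(z-x_*)^2-\delta^2|=2\delta|\Im z|$ on the circle. Suppose an analytic function on the closed disc is at most $A|\Im z|^{-C}$ on the circle. Multiply it by a power of $(z-x_*)^2-\delta^2$ and apply the maximum principle. This shows that the function is $\bigO(A)$ in $|z-x_*|\le\delta/2$. By Cauchy's estimate, its $\zeta$-derivative is then $\bigO(An^{-\Delta})$ for bounded $\zeta$.

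Since $\Psi_n$ and $X_n$ carry the same weight, $E_n=\Psi_nX_n^{-1}$ is analytic in $|\zeta|<\rho_n$, with determinant one. On the circle, \eqref{omega} and \eqref{lambdan} show that $|e^{\lambda_n}/\omega_n|$ is comparable to $n^{-(\hat\alpha+\beta_n)\Delta}e^{n\Re\xi}$. Comparing \eqref{Psibound} with Lemma \ref{lem:stable}(ii), we find there
\[
\|E_n\|\le C|\Im z|^{-C}n^{\varepsilon_n\Delta},\qquad
\varepsilon_n=\begin{cases}0&\text{(interior)},\\ \frac14&\text{(edge)},\\ |\beta_n|&\text{(exterior)}.\end{cases}
\]
Hence, for bounded $u$ and $v$,
\[
E_n(v)^{-1}E_n(u)=\Id+E_n(v)^{-1}\big(E_n(u)-E_n(v)\big)
=\Id+\bigO\big(|u-v|\,n^{(2\varepsilon_n-1)\Delta}\big).
\]
Since $\det E_n=1$ and $X_ne_1$ is locally bounded, this gives
\[
[\Psi_n]=[X_n]+\bigO\big(n^{(2\varepsilon_n-1)\Delta}\big).
\]
By Lemma \ref{lem:stable}(i), $[X_n]\to[X]$ locally uniformly. The theorem follows whenever $\lim\varepsilon_n<\frac12$.

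The only remaining case is an exterior point with $\hat c=0$ and $\lim\beta_n\le-\frac12$. Here $\Phi_{21}e^{P/\gamma}/\omega$ is entire and tends to zero, so $[X]=0$. By \eqref{Xi} and \eqref{Psibound}, the analytic vector $e^{-\Xi_n}\Psi_ne_1$ is $\bigO(|\Im z|^{-C}n^{\beta_n\Delta})$ on the circle. Also $\Re\Xi_n$ is bounded on bounded sets. Cauchy's estimate therefore gives $[\Psi_n]=\bigO(n^{(2\beta_n-1)\Delta})\to0$. \qed

\section{Example applications}

We illustrate Definition \ref{def:model} on the two examples of \cite{Atkin}.

\subsection{The quartic model}
Let $\C I=\mathbb R$, $\nu=1$ and $V=\frac14x^4+\frac t2x^2$, with $t=-2+\tau n^{-2/3}$. The limit of $y^2$ is $z^4(z^2-4)$, so the origin is an interior point with $\gamma=3$. One finds $\hat y=i(2\zeta^2+\tau)$ for $\tau\ge0$, and $\hat y=2i\zeta\sqrt{\zeta^2+\tau}$ for $\tau<0$. Both give $P=\zeta^3+\frac32\tau\zeta$. Theorem \ref{thm:kernel} yields the Painlev\'e II kernel of \cite{BI,CK}. The Airy parametrices at the outer edges are not needed.

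\subsection{Two root singularities at a hard edge}
Let $\C I=(-\infty,0]$, $V=-x$ and $\nu=|x|^{2\alpha_1}|x-\tau n^{-2}|^{2\alpha_2}$, with $\tau$ real. Then $y^2=(z+4)/z$, so the origin is an edge with $\gamma=\frac12$, and $\hat y=-2\zeta^{-1/2}$. Hence $n^{-2}K_n(n^{-2}u,n^{-2}v)$ tends to the kernel of the model problem with $I=(-\infty,0]$, $B=\{0,\tau\}$ and $\Lambda=2\zeta^{1/2}$.

\end{document}
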